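# The limit shape and the speed of Tóth's diminishing process

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the diminishing process of Bálint Tóth, the unit disc is repeatedly intersected with a unit disc centred at a uniform random point of what is left. We show that the limit is almost surely a Reuleaux polygon with infinitely many sides. The sides accumulate on a Cantor set of directions whose dimension lies strictly between zero and one. The Hausdorff distance to the limit after $n$ steps is almost surely of the exact order $(\log n/n)^{2/3}$. For centrally symmetric polygons we obtain a limit theorem with rate $1/n$, which confirms a conjecture of Kevei and Vígh.

**Keywords:** diminishing process, constant width, set-valued Markov chain, regeneration, random Cantor set.

**Mathematics Subject Classification:** 60D05, 60J25, 52A10, 28A80.

## 1 Introduction

Let $K\subset\mathbb R^2$ be a convex body containing the origin. Its *diminishing process* is the sequence of random convex sets generated by two rules.

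- Initially, $p_0:=0$ and $K_0:=K$.
- Given $p_0,\dots,p_n$, the point $p_{n+1}$ is uniform in $K_n$, and $K_{n+1}:=K_n\cap(p_{n+1}+K)$.

These sets decrease to a limit $K_\infty$. We write $\lambda$ for area, $d_H$ for the Hausdorff distance, and $B(x)$ for the closed unit disc centred at $x$.

The process was proposed by Tóth around 1990 for $K=B(0)$. His problem, as recorded in [1, 7], is to describe the random body $K_\infty$ and the speed of convergence. Ambrus, Kevei and Vígh [1] solved the one-dimensional analogue. Kevei and Vígh [7] treated cubes, simplices and regular polygons with an odd number of vertices. For these polygons they found the speed $n^{-1/2}$. For regular polygons with an even number of vertices they conjectured the speed $n^{-1}$, and proved it for the square. For the disc, the only earlier result we know is the observation in [1] that $K_\infty$ has constant width one.

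We show that, for the disc, the boundary of $K_\infty$ consists of infinitely many unit arcs, centred at some of the points $p_n$, and a set of zero length. The directions at which the arcs accumulate form a Cantor set of dimension strictly between zero and one. Furthermore, there are constants $0<c<C<\infty$ such that, almost surely,
$$
c\Big(\frac{\log n}{n}\Big)^{2/3}\le d_H(K_n,K_\infty)\le C\Big(\frac{\log n}{n}\Big)^{2/3}\quad\text{for all large }n. \tag{1.1}
$$
The same order is known for convex hulls of independent points in a smooth body [2], and the upper bound is the easy half of (1.1). The lower bound is produced by the Cantor set and depends on its dimension being positive.

Our method comes from the work of Dong, Marynych and Molchanov [5] on vantage-point trees. They study such intersections for balls with geometrically decreasing radii. After rescaling the current set, they show that it always contains a ball of fixed size. This gives a uniformly positive chance that the next few points turn the set back into a ball. In Tóth's process the set does not shrink to a point, so we apply this scheme near a pair of opposite boundary points, rescaling by $r^{-1}$ along the boundary and by $r^{-2}$ across it. Lemma 3.1 and Proposition 3.8 are the counterparts of their inscribed ball, and Lemma 3.9 is the counterpart of their return to a ball.

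Section 2 sets up the Markov process and states the result on the limit shape, Theorem 2.2, which is proved in Section 3. Section 4 contains the proof of (1.1) and the result for polygons.

## 2 The limit of the diminishing process in a disc

Until Theorem 4.5 we take $K=B(0)$. For $A\subset\mathbb R^2$ put $A^*:=\bigcap_{a\in A}B(a)$.

As is customary for sequential packing models, we work in continuous time. Points arrive according to a Poisson process of unit intensity on $\mathbb R^2\times(0,\infty)$. A *state* is a finite non-empty set of diameter less than one. Starting from a state $P_0$, a point arriving at time $t$ is *accepted*, that is, added to the state, if it lies in $P_{t-}^*$. This defines a Markov jump process $(P_t)$. Put
$$
X_t:=P_t^*,\qquad Q_t:=X_t^*,\qquad W:=\bigcap_{t\ge0}X_t .
$$
Then $P_t\subset Q_t\subset X_t$, the sets $Q_t$ increase, and the sets $X_t$ decrease. In particular, $Q_t\subset W$. If $P_0=\{0\}$ and $\tau_n$ is the $n$th acceptance time, we may identify $K_n=X_{\tau_n}$ and $K_\infty=W$. The index $t$ is omitted when we discuss a single state.

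Let $e_\theta:=(\cos\theta,\sin\theta)$ and $e_\theta^\perp:=e_{\theta+\pi/2}$. For a compact convex set $L$, let $h_L(\theta):=\max_{x\in L}\langle x,e_\theta\rangle$. The duality for intersections of unit balls [4, Section 3.1] states that $Q+(-X)=B(0)$, that is,
$$
h_Q(\theta)+h_X(\theta+\pi)=1. \tag{2.1}
$$
The distribution $h_L+h_L''$ is a non-negative measure. If it has a density $\rho_L\le1$, called the radius of curvature, then $L$ has a unique point $x_L(\theta)$ with outer normal $e_\theta$, and
$$
x_L(\beta)-x_L(\alpha)=\int_\alpha^\beta\rho_L(\phi)\,e_\phi^\perp\,d\phi . \tag{2.2}
$$
By (2.1), this applies to $Q$ and $X$, with $\rho_Q(\theta)+\rho_X(\theta+\pi)=1$ and $x_Q(\theta)-x_X(\theta+\pi)=e_\theta$. The same holds if both $Q$ and $X$ are replaced by one body of constant width one.

The progress of the process is measured by the *gap*
$$
g(\theta):=h_X(\theta)-h_Q(\theta)=h_X(\theta)+h_X(\theta+\pi)-1=1-h_Q(\theta)-h_Q(\theta+\pi). \tag{2.3}
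$$
It is $\pi$-periodic, takes values in $[0,1]$, and does not increase with time.

**Proposition 2.1.** *Almost surely, $W$ has constant width one and $\tau_n/n\to1/\lambda(W)$. Moreover,*
$$
\tfrac12\max g_t\le d_H(X_t,W)\le\max g_t=\operatorname{diam}X_t-1,\qquad \operatorname{per}X_t-\pi=\int_0^\pi g_t .
$$

*Proof.* All widths of $W$ are at least one by (2.3). The points arriving in $W$ are dense in $W$ and are all accepted, so $\operatorname{diam}W\le1$. Acceptances occur at rate $\lambda(X_t)\downarrow\lambda(W)$. The remaining claims follow from (2.3) and Cauchy's perimeter formula. ∎

A *corner* of $W$ is a point whose normal cone has a positive angle. Call $\theta$ *regular* if $\theta$ or $\theta+\pi$ is interior to the normal cone of a corner. In the first case $\rho_W=0$ near $\theta$. In the second case $\rho_W=1$ near $\theta$, and the boundary there is a unit arc centred at the corner. Let $S\subset\mathbb R/2\pi\mathbb Z$ be the closed set of non-regular directions. Ordinary Reuleaux polygons are the bodies of constant width for which $S$ is finite.

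**Theorem 2.2.** *Let $K=B(0)$. There is a constant $\varepsilon_0>0$ for which the following holds.*

1. *Almost surely, $S$ is a Cantor set, and its Hausdorff and upper box dimensions satisfy*
$$
\varepsilon_0\le\dim_HS\le\overline{\dim}_BS\le1-\varepsilon_0 .
$$
2. *Almost surely, $K_\infty$ has infinitely many corners, and each is one of the points $p_0,p_1,\dots$. Apart from a set of dimension at most $1-\varepsilon_0$, its boundary is a union of unit arcs centred at the corners.*
3. *The support of the distribution of $K_\infty$, in the Hausdorff metric, consists of all bodies of constant width one that contain the origin.*

**Remark 2.3.** In particular, the radius of curvature of $K_\infty$ equals $0$ or $1$ in almost every direction. Zamfirescu found this property for bodies of constant width that are typical in the sense of Baire category; see [3].

## 3 Proof of Theorem 2.2

Two things can happen in a short interval of directions. A point may keep part of its normal cone forever, which removes an interval from $S$. Alternatively, the boundary may become nearly a circle of diameter one, which yields two separate pieces of $S$. We show that, at suitable scales, each event has probability bounded away from zero. Repeated trials then give the two bounds on the dimension.

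Positive constants $c,C$ may change from line to line and never depend on the initial state. By the strong Markov property, our estimates can therefore be applied conditionally at stopping times.

Put
$$
b_L(\theta,r):=\frac1{2r}\int_{\theta-r}^{\theta+r}\rho_L,\qquad \operatorname{Cap}_L(\theta,v):=\{x\in L:\langle x,e_\theta\rangle\ge h_L(\theta)-v\},
$$
$$
R(\theta,r):=\{x:|\langle x,e_\theta^\perp\rangle|\le r,\ |\langle x,e_\theta\rangle|\le r^2\}.
$$
*Rescaled coordinates* are those in which $R(\theta,r)$ becomes $[-1,1]^2$. The disc $B(x_Q(\theta+\pi))$ contains $X$ and touches it at $x_X(\theta)$. Hence
$$
\operatorname{diam}\operatorname{Cap}_X(\theta,v)\le3v^{1/2},\qquad\lambda(\operatorname{Cap}_X(\theta,v))\le3v^{3/2}. \tag{3.1}
$$

Call a compact convex set $L$ *admissible* if $Q\subset L\subset X$ and $\rho_L\le1$. Examples are $Q$, $X$, $W$ and $M:=(Q+X)/2$, the last of which has constant width one. For admissible $L$, the function $f=h_L-h_Q$ satisfies $0\le f\le g$ and $f''=\rho_L-\rho_Q-f\le1$. Thus $|f'|\le\sqrt{2f}$. In particular, $\sqrt g$ is $1$-Lipschitz. Integrating $f+f''$ also shows that, for admissible $L$ and $L'$,
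$$
|b_L(\theta,r)-b_{L'}(\theta,r)|\le4\sqrt G/r\quad\text{if } r\le\tfrac12\text{ and }g\le G\text{ on }[\theta-r,\theta+r]. \tag{3.2}
$$

**Lemma 3.1.** *Let $L$ have constant width one, $0<r\le1$ and $b_L(\theta,r)\ge1/4$. Then $\operatorname{Cap}_L(\theta,r^2)$ contains a translate of $R(\theta,r)/50$.*

*Proof.* The cap contains $x_0=x_L(\theta)$. It also contains $x_0-r^2e_\theta$, because $x_0-e_\theta\in L$. By (2.2), one of the points $x_1=x_L(\theta\pm r)$ satisfies
$$
r/8\le|\langle x_1-x_0,e^\perp_\theta\rangle|\le r,\qquad 0\le\langle x_0-x_1,e_\theta\rangle\le r^2/2 .
$$
In rescaled coordinates these three points span a triangle of area at least $1/16$ and perimeter at most $4$. Its inradius is at least $1/32>\sqrt2/50$. ∎

**Lemma 3.2.** *For all $\theta$ and all $t,\delta>0$, we have $\mathbb P\{g_t(\theta)>\delta\}\le C\exp(-ct\delta^{3/2})$. Almost surely,*
$$
\max g_t\le C(\log t/t)^{2/3}\quad\text{for all large }t. \tag{3.3}
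$$

*Proof.* Put $r=\sqrt{g(\theta)}/2$. Since $b_M(\theta,r)+b_M(\theta+\pi,r)=1$, Lemma 3.1 applies to $M$ in one of these two directions. The corresponding cap has area at least $cg(\theta)^{3/2}$. As $h_M=h_Q+g/2$, an arrival in this cap reduces $g(\theta)$ by at least a quarter.

Let $q=4/3$. The time spent by $g_t(\theta)$ in $(\delta q^j,\delta q^{j+1}]$ is thus dominated by an exponential variable of rate $c(\delta q^j)^{3/2}$. If $g_t(\theta)>\delta$, this time is at least $tq^{-j}/4$ for some $j\ge0$. Hence
$$
\mathbb P\{g_t(\theta)>\delta\}\le\sum_{j\ge0}\exp(-ct\delta^{3/2}q^{j/2}).
$$
This proves the first claim if $t\delta^{3/2}\ge1$, and otherwise the claim is trivial. For (3.3), apply it at $t=2^k$ in $2^k$ equally spaced directions. Then use the Borel–Cantelli lemma, the Lipschitz property of $\sqrt g$ and monotonicity in $t$. ∎

Say that $p\in P$ *owns* $\theta$ if $p-e_\theta\in X$, or equivalently if $x_Q(\theta)=p$. The directions owned by $p$ form the normal cone of $Q$ at $p$, which can only shrink with time. The boundary of $X$ consists of unit arcs centred at points of $P$. So, almost everywhere, $\rho_Q=0$ on owned directions and $\rho_Q=1$ on the others.

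A *window* is a pair $w=(\theta,r)$ with *radius* $0<r\le\bar r:=\pi/1000$. Put
$$
I(w):=[\theta-r,\theta+r],\qquad J(w):=[\theta-10r,\theta+10r].
$$
A *child* of $w$ is a window $w'=(\theta',r/2)$ with $|\theta'-\theta|\le5r$, so that $J(w')\subset J(w)$. Windows are called *disjoint* if their intervals $J$ are disjoint modulo $2\pi$. We use three further notions.

- The window $w$ is *$\varepsilon$-settled* if $g(\omega)\le\varepsilon^2r^2\max\{1,|\omega-\theta|/r\}^{1/2}$ for all $\omega\in\mathbb R$.
- It is *$a$-balanced* if $|b_L(w)-1/2|\le a$ for all admissible $L$.
- Its *resolution* $s(w)$ is the largest $s\le r$ such that
  - (a) $|p-q|\le1-s^2$ whenever $p,q\in P$ and the direction of $p-q$ lies in $J(w)$;
  - (b) $|p-q|\ge s$ whenever distinct $p,q\in P$ both own directions in $J(w)$, or both own directions in $J(w)+\pi$.

The first two properties persist in time. The resolution is always positive. If $w'$ has radius $r'$ and $J(w')\subset J(w)$, then $s(w')\ge\min\{s(w),r'\}$.

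**Lemma 3.3.** *Let $w=(\theta,r)$ initially have resolution at least $u$. For every stopping time $\sigma$,*
$$
\mathbb P\{s_t(w)<u\text{ for some }t\le\sigma\}\le Cur^2\,\mathbb E\sigma .
$$

*Proof.* Normal cones only shrink, so a new violation of (a) or (b) at level $u$ must involve a newly accepted point $x$. It suffices to show that, in any state, the possible positions of $x$ have area at most $Cur^2$. We treat $J(w)$, the antipodal interval being symmetric.

Suppose that $|x-q|>1-u^2$ and the direction of $x-q$ lies in $J(w)$. Since $X\subset B(q)$, the point $x$ lies in $\operatorname{Cap}_X(\theta,51r^2)$, within distance $u^2$ of the boundary of this cap. By (3.1), such points have area at most $Cu^2r\le Cur^2$.

Suppose next that $|x-p|<u$ and both points own directions in $J(w)$ after $x$ is accepted. By (2.2), $x-p\in10(u/r)R(w)$. The point $p$ lies on the arc $x_Q(J(w))$ of the old set $Q$, and this arc has rescaled length at most $C$. So the possible positions of $x$ have rescaled area at most $Cu/r$, and true area at most $Cur^2$. ∎

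The next procedure passes to a smaller scale at which the resolution is again comparable to the radius. Let $w_0$ have radius $r_0$, and let $0<u\le s(w_0)$ and $0<\varepsilon\le1$. Choose $m\ge0$ such that $r:=2^{-m}r_0\in(u/2,u]$, and put $\varepsilon_j:=\varepsilon2^{(j-m)/8}/100$. For $j=0,\dots,m$ in turn, wait until $w_j$ is $\varepsilon_j$-settled. Then, if $j<m$, choose a child $w_{j+1}$ without looking at future arrivals. We call this *zooming to level $u$ with accuracy $\varepsilon$*.

**Lemma 3.4.** *The duration $\sigma$ of a zoom satisfies*
$$
\mathbb E\sigma\le C\varepsilon^{-4}r^{-3},\qquad\mathbb P\{s_\sigma(w_m)<\eta r\}\le C\varepsilon^{-4}\eta,\quad 0<\eta\le1 .
$$
*If $w_0$ is $a$-balanced, the children can be chosen so that $w_m$ is $(a+\varepsilon)$-balanced.*

*Proof.* Write $w_j=(\theta_j,r_j)$. Since $\sqrt g$ is $1$-Lipschitz, $w_j$ is $\varepsilon_j$-settled once the defining inequality holds, with an extra factor $1/4$, at the points $\theta_j+i\varepsilon_jr_j/2$, $i\in\mathbb Z$. By Lemma 3.2, for $v\ge1$ this fails after time $v(\varepsilon_jr_j)^{-3}$ with probability at most
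$$
C\sum_{i\in\mathbb Z}\exp\big(-cv\max\{1,\varepsilon_j|i|\}^{3/4}\big)\le C\varepsilon_j^{-1}e^{-cv}.
$$
So the $j$th waiting time has conditional mean at most $C\varepsilon_j^{-4}r_j^{-3}$. Summation bounds $\mathbb E\sigma$. Applying Lemma 3.3 to each waiting time gives
$$
\mathbb P\{s_\sigma(w_m)<\eta r\}\le C\eta\sum_{j=0}^m\varepsilon_j^{-4}\frac r{r_j}\le C\eta\varepsilon^{-4}\sum_{j=0}^m2^{(j-m)/2}.
$$

For the last claim, $b_Q(w_j)$ is the average of $b_Q$ over the two halves of $I(w_j)$. By continuity there is a child with $I(w_{j+1})\subset I(w_j)$ and $b_Q(w_{j+1})=b_Q(w_j)$. By (3.2), this choice increases the balance parameter by at most $8\varepsilon_j$. Finally, $8\sum_j\varepsilon_j<\varepsilon$. ∎

A point $x$ is removed from $X$ only by an arrival in $X\setminus B(x)$. The next lemma confines this set to two small caps. For a sufficiently large absolute constant $C_0\ge4$ and $0<u\le1$, put
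$$
D(w,u):=\operatorname{Cap}_X(\theta,C_0r^2u^{-4})\cup\operatorname{Cap}_X(\theta+\pi,C_0r^2u^{-4}).
$$

**Lemma 3.5.** *Let $w=(\theta,r)$ be $1$-settled. Suppose that $x,x_+,x_-\in X$ satisfy*
$$
\pm\langle x_\pm-x,e_\theta^\perp\rangle\ge ur,\qquad|\langle x_\pm-x,e_\theta\rangle|\le r^2 .
$$
*Then $X\setminus B(x)\subset D(w,u)$.*

*Proof.* Let $y\in X\setminus B(x)$. Let $\omega$ be the direction of $x-y$, and put $d=\operatorname{dist}(\omega-\theta,\pi\mathbb Z)$. Then
$$
r^2\max\{1,d/r\}^{1/2}\ge g(\omega)\ge\max_\pm\langle x_\pm-y,e_\omega\rangle-1\ge ur\sin d-r^2 .
$$
Hence $d\le Cru^{-2}$. Now $|\langle x-y,e_\theta\rangle|\ge1-d^2/2$, whereas the width of $X$ in direction $\theta$ is at most $1+r^2$. So $y$ lies within $r^2+d^2/2$ of one of the two supporting lines. ∎

We can now show that a point may keep part of its normal cone forever.

**Proposition 3.6.** *Let $w=(\theta,r)$ be $1$-settled, let $\mu=ur>0$, and let $p$ own $[\alpha-3\mu,\alpha+3\mu]\subset I(w)$. There is a stopping time $\zeta$ such that, with constants depending only on $u$,*
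$$
\mathbb P\{\zeta=\infty\}\ge c,\qquad\mathbb P\{vr^{-3}<\zeta<\infty\}\le Cv^{-1/8},\quad v>0 .
$$
*On $\{\zeta=\infty\}$, the point $p$ owns $[\alpha-\mu,\alpha+\mu]$ at all times, and $g_t\le Cr^{-1/4}t^{-3/4}$ on this interval.*

*Proof.* For a large absolute constant $A$ and $k\ge0$, put
$$
A_k=2^kA,\qquad\nu_k=2^{-k-2}\mu,\qquad\phi_k=\mu+4\nu_k,\qquad\delta_k=\nu_k^2A_k^{-4},\qquad d_k=\nu_k^{-3}A_k^5 .
$$
Define the points $y_k^\pm=p-e_{\alpha\pm\phi_k}$ and the sets
$$
U_k^\pm=\{p-ve_{\alpha\pm\phi}:1-\delta_k\le v\le1,\ \phi_k-\nu_k\le\phi\le\phi_k\}.
$$
Each set has area at least $\delta_k\nu_k/2$. Divide time into consecutive stages of lengths $d_0,d_1,\dots$. Stage $k$ *succeeds* if both sets $U_k^\pm$ receive a point during it and both points $y_k^\pm$ are still in $X$ at its end. Let $\zeta$ be the end of the first unsuccessful stage.

Lemma 3.5, with $u/2$ in place of $u$, applies to each of $y_0^\pm$. Indeed, for $x=p-e_\beta$ with $\beta=\alpha\pm2\mu$, we may use the auxiliary points $p-e_{\beta+\mu}$ and $p-e_{\beta-\mu}$. Thus $X\setminus(B(y_0^+)\cap B(y_0^-))$ has area at most $C(u)r^3$. It is disjoint from $U_0^\pm$, so stage $0$ succeeds with probability at least $c(u)$.

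Suppose that stage $k$ succeeds. Then $p$ owns $[\alpha-\phi_k,\alpha+\phi_k]$ throughout the stage. So $U_k^\pm\subset X$, and the points arriving there are accepted. An accepted point $p-ve_\omega\in U_k^\pm$ forces $h_{X-p}(\omega)\le\delta_k$. By subadditivity of support functions,
$$
g(\omega)=h_{X-p}(\omega)\le2\delta_k\quad\text{for }|\omega-\alpha|\le\phi_k-\nu_k=\phi_{k+1}+\nu_k. \tag{3.4}
$$

Let $y=p-e_\beta$ be one of $y_{k+1}^\pm$, and put $f=h_{X-y}-1$. For $|\omega-\beta|\le\nu_k$ we have $f(\omega)=g(\omega)+\cos(\omega-\beta)-1$. Therefore $f\le2\delta_k$ there, $f(\beta)\ge0$, and $f(\beta\pm3\sqrt{\delta_k})<0$. Let $\omega_0$ be the last zero of $f$ in $[\beta,\beta+3\sqrt{\delta_k}]$. Since $f'(\omega_0)\le0$ and $f+f''=\rho_X-1\le0$,
$$
f(\omega)=f'(\omega_0)\sin(\omega-\omega_0)+\int_{\omega_0}^\omega(f+f'')(\phi)\sin(\omega-\phi)\,d\phi\le0
$$
on $[\omega_0,\omega_0+\pi]$. The same argument works to the left of $\beta$. Thus $f$ can be positive only within $3\sqrt{\delta_k}$ of $\beta$, modulo $2\pi$. A point $y+ve_\omega\in X$ has $v\le1+f(\omega)$, so $\lambda(X\setminus B(y))\le C\delta_k^{3/2}$.

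Consequently, stage $k+1$ fails with conditional probability at most
$$
Cd_{k+1}\delta_k^{3/2}+2e^{-A_{k+1}/2}\le C/A_k,
$$
where $C$ is absolute. Choose $A$ so that these bounds sum to at most $1/2$. Stage $k$ ends at a time of order $2^{8k}r^{-3}$, which gives both probability estimates. As $\delta_k$ has order $2^{-6k}r^2$, the bound on $g_t$ follows from (3.4) for $t\ge d_0$, and from $g\le r^2$ for $t<d_0$. ∎

**Proposition 3.7.** *Let $P_0=\{0\}$. Almost surely, for almost every $\theta$, some accepted point owns a neighbourhood of $\theta$ or of $\theta+\pi$ forever. Moreover, for some $a,c>0$,*
$$
\mathbb E\int_0^{2\pi}\operatorname{dist}(\theta,S)^{-a}\,d\theta<\infty,\qquad\mathbb E\int_0^{2\pi}g_t\le Ct^{-2/3-c},\quad t\ge1. \tag{3.5}
$$

*Proof.* Let $\Theta$ be an independent uniform direction. Partition the circle into $100$ intervals $J(w)$ with $w$ of radius $\bar r$, and bisect these repeatedly. The intervals containing $\Theta$ correspond to a sequence of windows, each a child of the previous one. We reveal them one at a time, which amounts to tossing independent fair coins.

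The construction runs in rounds. A round starts from the last revealed window, of resolution $s$, say. Zoom to level $s$ with accuracy $1$, following $\Theta$. This gives a $10^{-2}$-settled window $w=(\theta,r)$. By Lemma 3.4, its resolution is at least $\eta_0r$ with probability at least $1/2$, where $\eta_0\in(0,1)$ is absolute. Assume that this occurs.

By (3.2),
$$
b_Q(\theta,r)+b_Q(\theta+\pi,r)=1+b_Q(w)-b_X(w)\le1.04 .
$$
So the owned directions have measure at least $0.9r$ in one of $I(w)$ and $I(w)+\pi$. Their owners are $\eta_0r$-separated and lie on an arc of length at most $2r$, so there are at most $3/\eta_0$ of them. One of them therefore owns a subinterval $[\alpha-3\mu,\alpha+3\mu]$ with $\mu=\eta_0r/20$.

Whatever the outcome so far, reveal $m_0$ further windows, where $m_0$ is fixed and $2^{m_0}\ge800/\eta_0$. If $\alpha$ has been defined, then with probability at least $2^{-m_0}$ the last interval $J$ contains $\alpha$ modulo $\pi$. In that case apply Proposition 3.6, to $w$ or to its antipode. The round *succeeds* if we get this far and $\zeta=\infty$. Otherwise it fails, immediately or at time $\zeta$, and the next round begins with some resolution $s'$.

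Each round succeeds with conditional probability at least $c_0>0$. For $\eta<2^{-m_0}$ and $v>0$, Lemmas 3.3 and 3.4 and Proposition 3.6 give
$$
\mathbb P\{\text{failure},\ s'<\eta r\}\le C\eta+Cv^{-1/8}+Cv\eta .
$$
With $v=\eta^{-8/9}$ this is at most $C\eta^{1/9}$. Hence $\mathbb E[(s/s')^{1/10};\text{failure}]\le C$. For sufficiently small $a\in(0,1/10)$, Hölder's inequality yields
$$
\mathbb E[(s/s')^a;\text{failure}]\le C^{10a}(1-c_0)^{1-10a}<1 .
$$
Let $N<\infty$ be the index of the successful round, and let $s_i$ be the initial resolution in round $i$. It follows that $\mathbb E\sum_{i\le N}s_i^{-a}<\infty$. In round $N$, the direction $\Theta$ lies within $\mu/2$ of $\alpha$ modulo $\pi$. This proves the first assertion. It also gives $\operatorname{dist}(\Theta,S)\ge cs_N$, and hence the first part of (3.5).

Let $T$ be the time at which the zoom of round $N$ ends. The bounds on $\sigma$ and $\zeta$ imply $\mathbb ET^{a/3}\le C\,\mathbb E\sum_{i\le N}s_i^{-a}<\infty$. Outside an event of probability at most $Ct^{-a/10}$, we thus have $T\le t/2$ and $s_N\ge t^{-1/10}$. Then $g_t(\Theta)\le Ct^{1/40-3/4}$. On the exceptional event, use the Cauchy–Schwarz inequality and the bound $\mathbb Eg_t(\Theta)^2\le Ct^{-4/3}$, which follows from Lemma 3.2. ∎

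We turn to the lower bound on the dimension. Its deterministic ingredient says that a balanced window of good resolution has room for two opposite arcs of a circle of diameter one.

**Proposition 3.8.** *Let $w=(\theta,r)$ be $1$-settled and $1/4$-balanced, with $s(w)\ge\eta r$. Then*
$$
G:=\max_{I(w)}g\ge\eta^2r^2/5. \tag{3.6}
$$
*Let $0<\ell\le10^{-5}\eta^2r$ and $D:=D(w,\eta^2/3000)$. There are $z\in\mathbb R^2$ and $\omega$ with $|\omega-\theta|\le3r$ such that*
$$
\Omega:=\{z\pm ve_\phi:|\phi-\omega|\le\ell,\ |v-\tfrac12|\le\ell^2\}
$$
*satisfies $\Omega\subset D\subset X$ and $X\setminus D\subset\Omega^*$.*

*Proof.* Both $b_Q(\theta,r)$ and $b_Q(\theta+\pi,r)=1-b_X(w)$ are at most $3/4$. So there are $\alpha,\beta\in I(w)$ such that $\alpha$ is owned by some $p$ and $\beta+\pi$ by some $q$. Choose them with $d=|\alpha-\beta|$ minimal. Between them $\rho_Q=1$ and $\rho_X=0$, so $g''\le-1$. Hence $G\ge d^2/8$. By (2.2) and (2.3),
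$$
\langle p-q,e_\beta\rangle\ge h_Q(\beta)-d^2/2+h_Q(\beta+\pi)\ge1-5G .
$$
Since $G\le r^2$ and $|p-q|\le1$, the direction of $p-q$ lies within $4r$ of $\beta$, and so in $J(w)$. Condition (a) now gives (3.6).

Apply Lemma 3.1 to $M$ in both directions. It gives points $x_0,y_0$ such that
$$
x_0+R(w)/50\subset\operatorname{Cap}_M(\theta,r^2),\qquad y_0+R(w)/50\subset\operatorname{Cap}_M(\theta+\pi,r^2).
$$
Choose $\gamma\in I(w)$ with $g(\gamma)=G$. Put $x_1=x_X(\gamma)$, $y_1=x_X(\gamma+\pi)$ and $v_i=x_i-y_i$. We have $|v_0|\le1$ and $\langle v_i,e_\theta\rangle\ge1-2r^2$ for $i=0,1$. In particular, $|v_0-e_\theta|\le2r$, and
$$
\langle v_0,e_\gamma\rangle\ge1-5r^2,\qquad\langle v_1,e_\gamma\rangle=1+G .
$$

Choose $\kappa\in(0,1]$ such that $\kappa v_0+(1-\kappa)v_1$ is a unit vector $e_\omega$. Its scalar product with $e_\theta$ shows that we may take $|\omega-\theta|\le3r$. Its scalar product with $e_\gamma$ gives $(1-\kappa)G\le5\kappa r^2$, whence $\kappa\ge\eta^2/30$. Put $x=\kappa x_0+(1-\kappa)x_1$ and $y=\kappa y_0+(1-\kappa)y_1$. By convexity,
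$$
\{x,y\}+2uR(w)\subset X,\qquad u:=\eta^2/3000 .
$$

Take $z=(x+y)/2$. Each point of $\Omega$ differs from $x$ or $y$ by at most $\ell$ along $e^\perp_\theta$ and at most $3\ell r$ along $e_\theta$. Thus $\Omega\subset\{x,y\}+uR(w)$, and Lemma 3.5 applies to every point of $\Omega$. This gives $X\setminus D\subset\Omega^*$. Finally, $\langle x-y,e_\theta\rangle\ge1-2r^2$ and $g(\theta)\le r^2$. So $\Omega$ lies in the two caps of depth $4r^2$, and hence in $D$. ∎

**Lemma 3.9.** *In Proposition 3.8 take $\ell=10^{-5}\eta^2r$. With probability at least $c(\eta)>0$, both windows $(\omega\pm\ell/4,\ell/100)$ are $1/10$-balanced at time $r^{-3}$.*

*Proof.* Divide $[\omega-\ell,\omega+\ell]$ into intervals of length $\delta=10^{-4}\ell$. For each such interval $H$ and each sign, consider the set
$$
\{z\pm ve_\phi:\phi\in H,\ \tfrac12-\delta^2\le v\le\tfrac12\}\subset\Omega .
$$
Each of these sets has area at least $c(\eta)r^3$, while $\lambda(D)\le C(\eta)r^3$. So, with probability at least $c(\eta)$, each receives exactly one point by time $r^{-3}$, and the rest of $D$ receives none. All these points are accepted, since they lie in a disc of diameter one and $X\setminus D\subset\Omega^*$.

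On this event let $L$ be admissible, and put $f=h_{L-z}-1/2$. On $[\omega-\ell,\omega+\ell]$ the new points give $f\ge-2\delta^2$. Those on the opposite side, together with (2.1), give $f\le2\delta^2$. Since $f+f''=\rho_L-1/2$, we have $|f''|\le1$, and therefore $|f'|\le5\delta$ on this interval. In either window,
$$
|b_L-\tfrac12|\le2\delta^2+500\delta/\ell<1/10. \qquad ∎
$$

**Proposition 3.10.** *There is a constant $C_1$ such that, almost surely, $\dim_HS\ge(\log2)/C_1$, and for all large $k$ there are $2^{k-1}$ disjoint windows of radii at least $e^{-C_1k}$ with $|b_W-1/2|\le1/10$.*

*Proof.* We first show how a $1/10$-balanced window $w_0$, of resolution $s_1$, produces two such windows. All zooms use the choice of children from the last part of Lemma 3.4. Round $i=1,2,\dots$ has two steps.

1. Zoom from $w_{i-1}$ to level $s_i$ with accuracy $1/(20i^2)$. Call the result $w_i$ and its current resolution $s_i'$.
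2. Zoom from $w_i$ to level $s_i'$ with accuracy $1/20$, obtaining a window $w'$ of radius $r'$. Wait a further time $(r')^{-3}$. Let $s_{i+1}$ be the minimum of $s_i'$ and the resolution of $w_i$ at that moment.

Since $\sum_i1/(20i^2)<1/10$, every $w_i$ is $1/5$-balanced and every $w'$ is $1/4$-balanced. With conditional probability at least $1/2$, the second zoom ends with $s(w')\ge\eta_1r'$, where $\eta_1>0$ is absolute. By Lemma 3.9, each round therefore has conditional probability at least $c$ of producing two $1/10$-balanced windows. Stop at the first round $N$ in which this happens, and call the two windows the *successors* of $w_0$.

The intervals $J$ of the successors lie in $J(w_0)$, and the distance between them exceeds their common radius. The resolutions of the successors are at least $cs_{N+1}$.

By Lemma 3.4, conditionally on the start of round $i$,
$$
\mathbb P\{s_i'<\eta s_i\}\le Ci^8\eta .
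$$
Step 2 has mean duration at most $C(s_i')^{-3}$, and $w_i$ has radius at most $s_i$. By Lemma 3.3, conditionally on the end of step 1,
$$
\mathbb P\{s_{i+1}<\eta s_i'\}\le C\eta(s_i/s_i')^2 .
$$
Thus $\log(s_i/s_{i+1})\ge0$ has conditional second moment at most $Ci^2$. The event $\{N\ge i\}$ is known at the start of round $i$. Minkowski's inequality gives
$$
\big\|\log(s_1/s_{N+1})\big\|_2\le C\sum_{i\ge1}i(1-c)^{(i-1)/2}\le C, \tag{3.7}
$$
uniformly in the initial state and in $w_0$.

By continuity and antipodal symmetry, $b_M(\theta,\bar r)=1/2$ for some $\theta$. By (3.2) and (3.3), a $1/10$-balanced window therefore exists at a finite stopping time. Starting there and taking successors repeatedly, we obtain an infinite binary tree of windows.

Fix a branch of this tree. By (3.7) and the strong law for martingales whose increments are bounded in $L^2$, its window of generation $k$ has initial resolution at least $e^{-C_1k}$ for all large $k$, almost surely. The same bound then holds for its radius. Give the set of branches the fair-coin measure. By Fubini's theorem, almost surely there are $k_0$ and a set $\mathcal B$ of branches, of measure at least $1/2$, on which this bound holds for all $k\ge k_0$. No independence between branches is needed here. The branches in $\mathcal B$ pass through at least $2^{k-1}$ windows of generation $k$, which proves the second claim.

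Every window of the tree has $I(w)\cap S\ne\varnothing$, since otherwise $b_W(w)\in\{0,1\}$. Hence the nested intervals $J$ along a branch shrink to a point of $S$. For large $k$, two branches in $\mathcal B$ whose limit points are closer than $e^{-C_1k}$ agree up to generation $k$. The image of the measure on $\mathcal B$ therefore gives mass at most $2^{-k}$ to every set of diameter less than $e^{-C_1k}$. The mass distribution principle [6, Chapter 4] gives the first claim. ∎

*Proof of Theorem 2.2.* By (3.5), the $\delta$-neighbourhood of $S$ almost surely has measure $O(\delta^a)$. Hence $\overline{\dim}_BS\le1-a$. The lower bound is Proposition 3.10.

Consider the normal cone of a corner of $W$. By Proposition 3.7, its interior contains a direction $\theta$ such that a neighbourhood of $\theta$ or of $\theta+\pi$ is owned forever by some $p_n$. The second alternative would give $\rho_W=1$ near $\theta$, which is impossible. So the corner is $p_n$. In particular, no two corners are at distance one.

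Suppose that $\theta$ is an isolated point of $S$. Then $\rho_W$ equals $0$ on one side of $\theta$ and $1$ on the other. So $x_W(\theta)$ and $x_W(\theta+\pi)$ are corners at distance one, a contradiction. Thus $S$ is a non-empty perfect set of measure zero, hence a Cantor set. Its infinitely many complementary intervals are the open normal cones of the corners and their antipodes. The part of the boundary not covered by the corresponding arcs lies in $x_W(S)$, a Lipschitz image of $S$. This proves parts 1 and 2.

Finally, let $L\ni0$ have constant width one, and let $\delta>0$. With positive probability, the points arriving in $B(0)$ by time $1$ all lie in $L$ and form a $\delta$-net of $L$. They are all accepted, so $h_{Q_1}\ge h_L-\delta$. By (2.1), $h_{X_1}\le h_L+\delta$. Hence $d_H(W,L)\le\delta$. Conversely, $W$ almost surely belongs to the closed family of such bodies $L$. This proves part 3. ∎

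## 4 The speed of convergence

The upper bound in (1.1) is contained in (3.3). For the lower bound we find polynomially many windows to which Proposition 3.8 applies. The logarithm appears because one of them waits unusually long for its gap to close.

**Lemma 4.1.** *Let $P_0=\{0\}$ and $t_m:=2^{m/2}+m^28^m$. There is $a>0$ such that, almost surely, for all large $m$, at time $t_m$ there are at least $2^{am}$ disjoint windows that are $1$-settled and $1/4$-balanced, each with radius $r\in(2^{-m-1},2^{-m}]$ and resolution at least $m^{-4}r$.*

*Proof.* Proposition 3.10 provides, for small $a$ and large $m$, at least $2^{am+1}$ disjoint windows of radii at least $2^{-m/10}$ with $|b_W-1/2|\le1/10$. By (3.2) and (3.3), they are $1/5$-balanced at time $t=2^{m/2}$.

The probability that two points of $P_t$ are closer than $2^{-m}$ is at most $Ct^24^{-m}$. Two points can be farther apart than $1-4^{-m}$ only if the later one arrived within $4^{-m}$ of the current boundary of $X$. This has probability at most $Ct4^{-m}$. Both bounds are summable in $m$.

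Consequently, almost surely for all large $m$, at time $t$ there exist at least $2^{am+1}$ disjoint $1/5$-balanced windows of resolution at least $2^{-m}$. This event is determined by $P_t$. When it occurs, select such a family as a function of $P_t$. Zoom from each member to level $2^{-m}$ with accuracy $1/20$, preserving balance.

A given zoom is unfinished at time $t_m$ with probability at most $Cm^{-2}$, by Lemma 3.4. By Lemmas 3.3 and 3.4, the probability that it finishes but leaves a window of resolution below $m^{-4}r$ at time $t_m$ is at most
$$
Cm^{-4}+Cm^{-4}r^3m^28^m\le Cm^{-2}.
$$
By Markov's inequality, more than half of the windows are lost with probability at most $Cm^{-2}$. The Borel–Cantelli lemma completes the proof. ∎

**Lemma 4.2.** *In the setting of Proposition 3.8, for every $T>0$ there is an event, determined by the arrivals in $D$, on which $g_T(\omega)\ge\ell^2/25$. Its probability is at least*
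$$
c\big(\ell^3/\lambda(D)\big)^4\exp(-C_2\ell^3T),
$$
*where $c$ and $C_2$ are absolute.*

*Proof.* Let $x$ and $y$ be the points $z\pm(\frac12+\frac{\ell^2}{50})e_\omega$ of $\Omega$, with $x$ corresponding to the plus sign. It suffices to keep both in $X$ until time $T$. With the two signs chosen independently, consider the four sets
$$
\{z\pm ve_{\omega\pm\phi}:\ell/2\le\phi\le\ell,\ \tfrac12-\ell^2\le v\le\tfrac12\}\subset\Omega .
$$
Require that, up to time $1/\lambda(D)$, each receives exactly one point and the rest of $D$ receives none. This has probability at least $c(\ell^3/\lambda(D))^4$. As in Lemma 3.9, the four points are accepted. They do not remove $x$ or $y$, because their squared distances to $x$ and $y$ are at most
$$
(1+\ell^2/50)^2-\tfrac12\big(1-\cos(\ell/2)\big)<1 .
$$

The two new points $q_\pm$ near $x$ satisfy $\pm\langle q_\pm-x,e_\omega^\perp\rangle\ge\ell/5$ and $|\langle q_\pm-x,e_\omega\rangle|\le2\ell^2$. Suppose that a point $\xi=x-ve_\psi$ with $v>1$ is accepted later. Then $1\ge\langle q_\pm-\xi,e_\psi\rangle=v+\langle q_\pm-x,e_\psi\rangle$ for both signs. Hence
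$$
v-1+\tfrac\ell5|\sin(\psi-\omega)|\le2\ell^2 .
$$
This confines $\xi$ to a set of area at most $C\ell^3$ that does not depend on $q_\pm$. The same argument applies to $y$. Require that the parts of these two sets lying in $D$ receive no points for a further time $T$. Arrivals outside $D$ never remove $x$ or $y$, so both survive. ∎

**Theorem 4.3.** *Let $K=B(0)$. There are deterministic constants $0<c<C<\infty$ such that, almost surely,*
$$
c\le\liminf_{n\to\infty}\Big(\frac n{\log n}\Big)^{2/3}d_H(K_n,K_\infty)\le\limsup_{n\to\infty}\Big(\frac n{\log n}\Big)^{2/3}d_H(K_n,K_\infty)\le C .
$$
*The same holds with $\operatorname{diam}K_n-1$ in place of $d_H(K_n,K_\infty)$.*

*Proof.* Condition on a state at time $t_m$ that has windows $w_i=(\theta_i,r_i)$ as in Lemma 4.1. Apply Proposition 3.8 to each, with $\eta=m^{-4}$ and $\ell_m=10^{-5}m^{-8}2^{-m-1}$. By (3.1), the resulting set $D_i$ has area at most $Cm^{48}8^{-m}$. Each of its two caps has diameter at most $Cm^{16}2^{-m}$.

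By balance, the arcs $x_X(I(w_j))$ and $x_X(I(w_j)+\pi)$ have lengths between $r_j/2$ and $2r_j$. Apart from endpoints, these arcs cover no boundary point more than twice. If $D_j$ meets $D_i$, then one of the two arcs of $w_j$ lies within $Cm^{16}2^{-m}$ of $x_X(\theta_i)$ or of $x_X(\theta_i+\pi)$. The part of a convex curve inside a disc is no longer than the circumference of that disc. So each $D_i$ meets at most $Cm^{16}$ of the others, and we can select at least $cm^{-16}2^{am}$ pairwise disjoint sets $D_i$.

Put $T_m:=am\log2/(2C_2\ell_m^3)$. For the selected sets, the events of Lemma 4.2 with $T=T_m$ are independent. Each has probability at least $cm^{-C}2^{-am/2}$. The probability that none occurs is at most $\exp(-cm^{-C}2^{am/2})$, which is summable. Hence, almost surely for all large $m$,
$$
\max g_{T_m}\ge\max g_{t_m+T_m}\ge\ell_m^2/25\ge c(\log T_m/T_m)^{2/3}.
$$
The ratios $T_{m+1}/T_m$ are bounded, so monotonicity extends this estimate to all large times. Combine it with (3.3) and Proposition 2.1. The constants remain deterministic after the time change, since $c\le\lambda(W)\le\pi$ by Lemma 3.1. ∎

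The perimeter converges at a different polynomial rate.

**Corollary 4.4.** *Let $K=B(0)$. For some $c>0$, almost surely,*
$$
n^{-1+c}\le\operatorname{per}K_n-\pi\le n^{-2/3-c}\quad\text{for all large }n .
$$

*Proof.* The upper bound follows from (3.5), Markov's inequality and the Borel–Cantelli lemma along dyadic times. By (3.6) and the Lipschitz property of $\sqrt g$, each window of Lemma 4.1 has $\int_{J(w)}g_{t_m}\ge cm^{-12}8^{-m}$. Thus $\int_0^{2\pi}g_{t_m}\ge t_m^{-1+a/4}$ for large $m$. In both cases, conclude by monotonicity and Proposition 2.1. ∎

For centrally symmetric polygons only finitely many directions matter, and a direct argument suffices. Let
$$
K=\{x:|\langle x,u_i\rangle|\le a_i,\ i=1,\dots,k\}
$$
be a $2k$-gon whose two sides with unit normals $\pm u_i$ have length $l_i>0$. Then $K_n$ is an intersection of $k$ slabs. The $i$th slab has width $a_i+\gamma_i(n)$, where
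$$
\gamma_i(n):=a_i-\max_{j,j'\le n}\langle p_j-p_{j'},u_i\rangle\ge0 .
$$
The following theorem contains the conjecture of [7].

**Theorem 4.5.** *Let $\mathcal E_1,\dots,\mathcal E_k$ be independent standard exponential variables, independent of $K_\infty$. Then*
$$
\big(K_\infty,n\gamma_1(n),\dots,n\gamma_k(n)\big)\overset d\longrightarrow\Big(K_\infty,\frac{\lambda(K_\infty)}{l_1}\mathcal E_1,\dots,\frac{\lambda(K_\infty)}{l_k}\mathcal E_k\Big).
$$
*With constants depending on $K$, both $d_H(K_n,K_\infty)$ and the excess of each width of $K_n$ over its limit lie between $c\min_i\gamma_i(n)$ and $C\max_i\gamma_i(n)$. In particular, $n\,d_H(K_n,K_\infty)$ is tight in $(0,\infty)$.*

*Proof.* The duality (2.1) holds in every normed plane [4, Section 2.4]. It implies the following: if $K'$ is an origin-symmetric convex body and $P-P\subset K'$, then $L=\bigcap_{p\in P}(p+K')$ satisfies $L-L\supset K'$. For $n\ge1$, apply this to $P=\{p_0,\dots,p_n\}$ and $K'=(1-\gamma)K$, where $\gamma=\min_i\gamma_i(n)/a_i$. Since $K_n\supset L+\gamma K$,
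$$
K_n-K_n\supset(1+\gamma)K. \tag{4.1}
$$
Hence $K_\infty-K_\infty\supset K$, and $\lambda(K_\infty)\ge c$. The points $p_j$ are dense in $K_\infty$, so in fact $K_\infty-K_\infty=K$. Now (4.1) gives the asserted lower bounds.

The body $K_\infty$ has width $a_i$ in direction $u_i$ and lies in the $i$th slab. So the support functions of $K_n$ and $K_\infty$ differ by at most $\gamma_i(n)$ at $\pm u_i$. The vertices of both polygons are intersections of supporting lines with consecutive normals from $\{\pm u_i\}$. This gives the upper bounds. It also shows that the lengths of the sides of $K_n$ with normals $\pm u_i$ converge to the corresponding lengths $l_i^\pm\ge0$ for $K_\infty$. Since $K_\infty-K_\infty=K$, we have $l_i^++l_i^-=l_i$.

Fix $x_1,\dots,x_k\ge0$. For large $n$, the event $A_n=\{n\gamma_i(n)>x_i\text{ for all }i\}$ occurs exactly when, for every $i$, none of the first $n$ points falls within $x_i/n$ of a boundary line of the current $i$th slab. Call such a fall a *hit*. Let $q_{j,n}$ be the conditional probability that $p_{j+1}$ is a hit. Then $q_{j,n}\le C/n$.

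As $j,n\to\infty$, the two strips belonging to the $i$th slab meet $K_j$ in areas $(l_i^\pm+o(1))x_i/n$. Indeed, if $l_i^\pm>0$, the boundary line eventually carries a side of $K_j$. If $l_i^\pm=0$, the intersection lies in a cap of depth $x_i/n$, of area $o(1/n)$. Strips from different slabs overlap in area $O(n^{-2})$. Therefore, almost surely,
$$
\prod_{j<n}(1-q_{j,n})\to e^{-\Lambda},\qquad\Lambda:=\frac1{\lambda(K_\infty)}\sum_{i=1}^kl_ix_i .
$$

For large $n$, the variables
$$
\mathbf 1_{\{\text{no hit among }p_1,\dots,p_h\}}\prod_{j<h}(1-q_{j,n})^{-1},\qquad 0\le h\le n,
$$
form a uniformly bounded martingale. For fixed $h$ they converge to one in $L^1$ as $n\to\infty$. Hence $\mathbb E[Y\mathbf 1_{A_n}e^\Lambda]\to\mathbb EY$ for every bounded $Y$ depending on finitely many $p_j$. By approximation in $L^1$, this extends to all bounded functions of the process. Taking $Y=e^{-\Lambda}F(K_\infty)$, with $F$ bounded and measurable, proves the convergence in distribution. ∎

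For the disc, our arguments determine the order of the speed but not a limiting constant. They also leave the value of the dimension of $S$ undetermined. The proof of Theorem 4.3 suggests that the two quantities are related.

**Open Problem.** *For $K=B(0)$, decide whether $\dim_HS$ is almost surely constant and whether $(n/\log n)^{2/3}(\operatorname{diam}K_n-1)$ converges almost surely. If so, find the dimension and the limit.*

## References

[1] G. Ambrus, P. Kevei, V. Vígh, The diminishing segment process. *Statist. Probab. Lett.* **82** (2012), 191–195.

[2] I. Bárány, Intrinsic volumes and $f$-vectors of random polytopes. *Math. Ann.* **285** (1989), 671–699.

[3] I. Bárány, R. Schneider, Typical curvature behaviour of bodies of constant width. *Adv. Math.* **272** (2015), 308–329.

[4] K. Bezdek, Z. Lángi, M. Naszódi, Selected topics from the theory of intersections of balls. arXiv:2411.10302.

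[5] C. Dong, A. Marynych, I. Molchanov, Set-valued recursions arising from vantage-point trees. arXiv:2312.05651.

[6] K. Falconer, *Fractal Geometry: Mathematical Foundations and Applications*, 3rd ed. Wiley, 2014.

[7] P. Kevei, V. Vígh, On the diminishing process of Bálint Tóth. *Trans. Amer. Math. Soc.* **368** (2016), 8823–8848.
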